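\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbf F}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GammaL}{\Gamma\mathrm{L}}

\begin{document}

\title{On the structure of a finite group with small average character degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\acd(G)$ be the average degree of the irreducible characters of a finite group $G$. We prove that $G$ has a characteristic subgroup of index at most $\acd(G)^c$ whose derived subgroup is nilpotent, where $c$ is an absolute constant, and that the solvable radical of $G$ has index at most $\acd(G)^{45}$.
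\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. We write $k(G)$ for the number of conjugacy classes of $G$, $T(G)$ for the sum of the degrees of its irreducible complex characters, and $\acd(G)=T(G)/k(G)$ for their average. Moret\'o \cite{Mor} proved that, if the solvable radical $\Sol(G)$ is trivial, then $|G|$ is bounded in terms of $\acd(G)$. He also noted that the index of the Fitting subgroup $F(G)$ admits no such bound.

This leaves two problems. Is $|G:\Sol(G)|$ bounded in terms of $\acd(G)$ for an arbitrary group? And how close to nilpotent must a group be if its average degree is small? We solve both, with polynomial bounds. Earlier work is discussed in Subsection \ref{subsec: context}.

Two families of examples limit what can be true.

\begin{enumerate}
\item[(A)] Let $G=\AGL_1(q)$. Then $\acd(G)=2-2/q$, but every nilpotent subgroup of $G$ has index at least $q-1$.
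\item[(B)] Let $G=(S_5)^n$. Then $\acd(G)=(26/7)^n$, and so $|G:\Sol(G)|=120^n>\acd(G)^{3.64}$.
\end{enumerate}

The groups in (A) have nilpotent derived subgroup. Our main result shows that every group has this property, up to an index which is polynomial in the average degree.

\begin{theorem}
\label{t: main}
There is an absolute constant $c$ such that every finite group $G$ has a characteristic subgroup $N$ with $N'$ nilpotent and
\[
|G:N|\leq \acd(G)^c.
\]
\end{theorem}

The first step of the proof is a bound for the index of the radical. We record it on its own, since here the exponent is explicit.

\begin{theorem}
\label{t: radical}
For every finite group $G$ we have $|G:\Sol(G)|\leq \acd(G)^{45}$.
\end{theorem}

Our starting point is the method by which Garzoni and Gill \cite{GG} bound the class number of a primitive group with nonabelian socle. They split the group into a base group and a permutation group on the simple factors. The base group has a normal series with almost simple factors, to which the estimates of Fulman--Guralnick \cite{FG} apply, and the permutation group has at most exponentially many classes. (Reductions of this kind go back at least to \cite{KR}; see also \cite{GR}.) We use this method for Theorem \ref{t: radical}. For Theorem \ref{t: main} we adapt it to solvable linear groups, with subgroups of primitive linear groups in the place of almost simple groups.

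\begin{remark}
\label{r: clarifications}
(i) By (A), we cannot ask that $N$ itself be nilpotent. By (B), the bound in either theorem cannot be less than a fixed power of $\acd(G)$.

(ii) Let $F_2(G)/F(G)=F(G/F(G))$. Since $N\leq F_2(G)$, Theorem \ref{t: main} gives $|G:F_2(G)|\leq \acd(G)^c$. By It\^o's theorem, it also shows that \textit{every} irreducible character of $G/F(G)$ has degree at most $\acd(G)^c$.

(iii) We do not determine the best exponents. The constant $c$ is effective but large, and $45$ is presumably far from the truth; see Section \ref{sec: comments}.

(iv) The proofs depend on the classification of finite simple groups, through Theorems \ref{t: gm} and \ref{t: fg}.
\end{remark}

\subsection{What happens in a quotient?}
A character of $G/M$ is a character of $G$, so the largest degree can only decrease on passing to a quotient. No such argument is available for the average, because the characters of $G/M$ may be a negligible part of $\Irr(G)$. This is the obstacle to deducing a statement like Theorem \ref{t: radical} from Moret\'o's theorem. We remove it as follows.

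\begin{theorem}
\label{t: quotient}
Let $M$ be a normal subgroup of a finite group $G$, and let $H=G/M$. Then
\[
\acd(H)\leq \acd(G)^2 \qquad\text{and}\qquad |H|\leq \acd(G)^3\cdot k(H)^2.
\]
\end{theorem}

\subsection{Context}
\label{subsec: context}
Very small values of the average degree are well understood:
\begin{align*}
&\acd(G)<4/3 &&\Longrightarrow && G \text{ is nilpotent} &&\text{(\cite{ILM})}\\
&\acd(G)<3/2 &&\Longrightarrow && G \text{ is supersolvable} &&\text{(\cite{ILM})}\\
&\acd(G)<16/5 &&\Longrightarrow && G \text{ is solvable} &&\text{(\cite{MN})}.
\end{align*}
For larger values, the closest work that we know is \cite{Mor}. Besides the theorem quoted above, it bounds $|G:F(G)|$ in certain cases by the degrees of the characters lying over a linear character of $F(G)$.

More is known for the largest degree $b(G)$. Gluck \cite{Glu} proved that $|G:F(G)|$ is bounded by a fixed power of $b(G)$. Cossey--Halasi--Mar\'oti--Nguyen \cite{CHMN} obtained the exponent $4$, and Zhang \cite{Zha} has recently proved Gluck's conjecture that the exponent $2$ suffices for solvable groups. Guralnick--Robinson \cite{GR} proved an analogous bound in terms of the average class size (Theorem \ref{t: gr} below). Theorem \ref{t: main} is the counterpart of these results for $\acd(G)$.

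Section \ref{sec: radical} contains the proofs of Theorems \ref{t: quotient} and \ref{t: radical}, and Section \ref{sec: general} that of Theorem \ref{t: main}. In Section \ref{sec: comments} we discuss the exponents and draw a consequence for the Fitting height.

\section{The solvable radical}
\label{sec: radical}

\subsection{Preliminaries}
If $M$ is normal in $G$ and $\theta\in\Irr(M)$, then $\Irr(G|\theta)$ is the set of irreducible characters of $G$ lying over $\theta$. The following inequalities of Gallagher \cite{Gal} are in constant use below.

\begin{lemma}
\label{l: gallagher}
Let $X$ be a subgroup and $M$ a normal subgroup of $G$. Then
\[
k(X)/|G:X|\leq k(G)\leq |G:X|\,k(X), \qquad k(G)\leq k(M)\,k(G/M).
\]
If $\theta\in\Irr(M)$ is $G$-invariant, then $|\Irr(G|\theta)|\leq k(G/M)$.
\end{lemma}

\begin{lemma}
\label{l: subgroup}
If $X\leq G$, then $T(X)\leq T(G)\leq |G:X|\,T(X)$, and
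\[
\acd(X)\leq |G:X|\,\acd(G).
\]
\end{lemma}

\begin{proof}
Every irreducible character of $X$ occurs in the restriction of an irreducible character of $G$, and every irreducible character of $G$ occurs in a character induced from an irreducible character of $X$. This gives the first assertion. The second follows from it and Lemma \ref{l: gallagher}.
\end{proof}

We need two upper bounds for class numbers. The first is a weak form of the main theorem of Garonzi--Mar\'oti \cite{GM}, which gives $5^{(r-1)/3}$ for $r\geq 4$; for $r\leq 3$ it is clear. The second is due to Fulman--Guralnick \cite{FG}.

\begin{theorem}
\label{t: gm}
If $P\leq S_r$, then $k(P)\leq 5^{r/3}$.
\end{theorem}

\begin{theorem}
\label{t: fg}
If $A$ is almost simple, then $k(A)\leq |A|^{0.41}$.
\end{theorem}

\subsection{Proof of Theorem \ref{t: quotient}}
Put $a=\acd(G)$. The sets $\Irr(G|\theta)$, where $\theta$ runs over representatives of the $G$-orbits on $\Irr(M)$, partition $\Irr(G)$. So we may choose $\theta$ such that the average degree in $\Irr(G|\theta)$ is at most $a$. Let $I$ be the inertia group of $\theta$, and let $m=|G:I|$.

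Write $\Irr(I|\theta)=\{\psi_1,\ldots,\psi_\ell\}$, with $\psi_i(1)=e_i\theta(1)$ and $e_1\leq\cdots\leq e_\ell$, and set $E=e_1+\cdots+e_\ell$. By the Clifford correspondence, the degrees in $\Irr(G|\theta)$ are the numbers $me_i\theta(1)$. Hence $mE\leq a\ell$, and in particular $me_1\leq a$. By Lemma \ref{l: gallagher}, $\ell\leq k(I/M)\leq m\,k(H)$. We have shown that
\begin{equation}
\label{eq: E}
me_1\leq a \qquad\text{and}\qquad E\leq a\,k(H).
\end{equation}

Since $\sum_i e_i^2=|I:M|$, we get
\[
|H|=m\sum_i e_i^2\leq mE^2\leq a^3k(H)^2.
\]

For the other inequality, we multiply the characters of $I/M$ by $\psi_1$. As $\sum_{\beta\in\Irr(I/M)}\beta(1)\beta=(1_M)^I$, for each $i$ we have
\[
\sum_{\beta\in\Irr(I/M)}\beta(1)\,[\beta\psi_1,\psi_i]=[(\psi_1)_M,(\psi_i)_M]=e_1e_i.
\]
Each $\beta\psi_1$ has some $\psi_i$ as a constituent. Summing over $i$ therefore gives $T(I/M)\leq e_1E$. By Lemma \ref{l: subgroup} and \eqref{eq: E},
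\[
T(H)\leq m\,T(I/M)\leq me_1E\leq a^2k(H),
\]
that is, $\acd(H)\leq a^2$. \qed

\subsection{Groups with trivial radical}
In view of Theorem \ref{t: quotient}, we need to bound $k(H)$ by a power of $|H|$ with exponent strictly below $1/2$. The exponent $1/2$ itself is in \cite{GR}. The proof of the next lemma follows the scheme of \cite[Section 3]{GG}.

\begin{lemma}
\label{l: trivial radical}
If $\Sol(H)=1$, then $k(H)\leq |H|^{7/15}$.
\end{lemma}

\begin{proof}
Write $\Soc(H)=T_1\times\cdots\times T_r$, with each $T_i$ nonabelian simple. Let $P\leq S_r$ be the group induced by $H$ on the factors, and let $B$ be the kernel of this action. Then $\Soc(H)\leq B\leq \Aut(T_1)\times\cdots\times\Aut(T_r)$. Intersecting $B$ with the subgroups $\Aut(T_i)\times\cdots\times\Aut(T_r)$, we obtain a normal series of $B$ with factors $A_1,\ldots,A_r$, where $T_i\leq A_i\leq\Aut(T_i)$. Thus
\begin{equation}
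\label{eq: base top}
k(H)\leq k(P)\prod_{i=1}^r k(A_i), \qquad |H|=|P|\prod_{i=1}^r|A_i|.
\end{equation}
Combining $k(P)\leq|P|$ with Theorem \ref{t: gm}, we have $k(P)\leq |P|^{7/15}\cdot 5^{8r/45}$. It is therefore enough to check that
\[
5^{8/45}\,k(A)\leq |A|^{7/15}
\]
for every almost simple group $A$. Here $5^{8/45}<1.332$. If $|A|\geq 168$, then $|A|^{7/15-0.41}>1.336$, and Theorem \ref{t: fg} applies. The remaining groups are $A_5$ and $S_5$, for which
\[
1.332\cdot 5<6.75<60^{7/15},\qquad 1.332\cdot 7<9.33<120^{7/15}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t: radical}}
Let $H=G/\Sol(G)$. Theorem \ref{t: quotient} and Lemma \ref{l: trivial radical} give $|H|\leq \acd(G)^3|H|^{14/15}$, whence $|H|\leq\acd(G)^{45}$. \qed

\section{The general case}
\label{sec: general}

By the previous section, Theorem \ref{t: main} will reduce to a solvable group with trivial Frattini subgroup. As in Gluck's paper \cite{Glu}, we then study the action of the group on the characters of its Fitting subgroup. We begin with three counting lemmas.

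A \textit{module} for a group $H$ is a finite abelian group $V$ on which $H$ acts by automorphisms. It is \textit{completely reducible} if it is a direct sum of irreducible submodules, possibly of different characteristics. We write $v^H$ and $H_v$ for the orbit and the stabilizer of $v\in V$, and we set
\[
a(H,V)=\acd(\Irr(V)\rtimes H), \qquad Z_s(H,V)=\sum_{v\in V}|v^H|^{-s}.
\]
Note that $Z_1(H,V)$ is the number of orbits. If $X\leq H$, and $V=V'\oplus V''$ is a sum of submodules, then clearly
\begin{equation}
\label{eq: orbits}
Z_1(X,V)\leq |H:X|\,Z_1(H,V), \qquad Z_1(H,V')\,Z_1(H,V'')\leq Z_1(H,V).
\end{equation}
In particular, adding a nonzero summand at least doubles the number of orbits.

\begin{lemma}
\label{l: jensen}
Let $V$ be an $H$-module, let $K\leq H$, and let $s\geq 1$. Then
\[
\max\{|V|,\ k(K)Z_1(K,V)\}\leq a(H,V)^{s+1}\,k(H)\,Z_s(H,V).
\]
\end{lemma}

\begin{proof}
Put $G=\Irr(V)\rtimes H$ and $a=\acd(G)$, and identify $V$ with the group of linear characters of $\Irr(V)$. Each $v\in V$ extends to its inertia group. So the characters in $\Irr(G|v)$ correspond to the characters $\psi\in\Irr(H_v)$, and have degrees $|v^H|\psi(1)$. It follows that
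\[
T(G)=\sum_{v\in V}T(H_v).
\]
This is at least $|V|$. It is also at least $k(K)Z_1(K,V)$, since Lemma \ref{l: subgroup} gives $T(H_v)\geq T(K_v)\geq k(K)/|v^K|$.

On the other hand, by the convexity of $x^{-s}$ and by $k(H_v)\leq|v^H|k(H)$,
\[
k(G)\,a^{-s}\leq\sum_{\chi\in\Irr(G)}\chi(1)^{-s}\leq\sum_{v\in V}k(H_v)\,|v^H|^{-s-1}\leq k(H)Z_s(H,V).
\]
As $T(G)=a\,k(G)$, the lemma follows.
\end{proof}

The next lemma lets us compare $Z_s$ with $Z_1$ one summand at a time. The exponent goes up by $1$, however many summands there are.

\begin{lemma}
\label{l: summands}
Let $V=V_1\oplus\cdots\oplus V_m$ be a sum of $K$-submodules, and let $K_i$ be the kernel of the action of $K$ on $V_1\oplus\cdots\oplus V_{i-1}$. Let $\Gamma_i\subseteq V_i$ be subsets, let $s\geq 1$, and assume that
\[
\sum_{u\in\Gamma_i}|u^Y|^{-s}\leq\theta_i\,Z_1(Y,V_i) \qquad\text{whenever } K_i\leq Y\leq K.
\]
Then
\[
\sum_{v\in\Gamma_1\times\cdots\times\Gamma_m}|v^K|^{-s-1}\leq\theta_1\cdots\theta_m\,Z_1(K,V).
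\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Put $V'=V_2\oplus\cdots\oplus V_m$, $\Gamma'=\Gamma_2\times\cdots\times\Gamma_m$ and $\theta'=\theta_2\cdots\theta_m$. For $u\in V_1$, the stabilizer $K_u$ contains $K_i$ for all $i\geq 2$, so the action of $K_u$ on $V'$ satisfies the hypothesis. Moreover $|(u,w)^K|=|u^K|\,|w^{K_u}|$ for $w\in V'$. By induction and \eqref{eq: orbits},
\begin{align*}
\sum_{u\in\Gamma_1}\sum_{w\in\Gamma'}|(u,w)^K|^{-s-1}
&\leq\sum_{u\in\Gamma_1}|u^K|^{-s-1}\,\theta'\,Z_1(K_u,V')\\
&\leq\theta'\,Z_1(K,V')\sum_{u\in\Gamma_1}|u^K|^{-s}\\
&\leq\theta_1\theta'\,Z_1(K,V')\,Z_1(K,V_1)\leq\theta_1\theta'\,Z_1(K,V). \qedhere
\end{align*}
\end{proof}

The third lemma is a variant of Kraft's inequality. Let $P$ be a permutation group on a finite set $\Omega$. For $S\subseteq\Omega$, let $P[S]$ be the pointwise stabilizer of $\Omega\setminus S$. We call $S$ \textit{closed} if $P[S]$ moves every point of $S$. The set of points moved by a subgroup of $P$ is always closed.

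\begin{lemma}
\label{l: kraft}
If $\theta,j>0$ and $\theta+2^{-j}\leq 1$, then
\[
\sum_{S\ \mathrm{closed}}\theta^{|S|}\,|P:P[S]|^{-j}\leq 1.
\]
\end{lemma}

\begin{proof}
We construct a random subset of $\Omega$ by accepting or rejecting the points in a fixed order. At each stage, let $Y$ be the pointwise stabilizer of the points rejected so far. If the current point is fixed by $Y$, we reject it. Otherwise we accept it with probability $\theta$, and reject it with probability $1-\theta\geq 2^{-j}$.

Let $S$ be closed, and consider the sequence of decisions which accepts exactly the points of $S$. Along this sequence $Y\geq P[S]$, so each point of $S$ is moved by $Y$ when its turn comes. Each rejection of a point moved by $Y$ at least halves $|Y|$, so there are at most $\log_2|P:P[S]|$ such rejections. Hence the outcome $S$ has probability at least $\theta^{|S|}|P:P[S]|^{-j}$. These probabilities have sum at most $1$.
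\end{proof}

\subsection{The permutation group on the summands}
\label{subsec: top}
In this subsection and the next, $H$ is a solvable group, $V$ is a faithful completely reducible $H$-module, and $a=a(H,V)$.

Write $V$ as a sum of irreducible submodules, and in each of these choose a system of imprimitivity with as many members as possible (perhaps only one). We obtain a decomposition
\[
V=U_1\oplus\cdots\oplus U_r
\]
whose summands are permuted by $H$, and such that the stabilizer of $U_i$ induces an irreducible primitive linear group $A_i$ on $U_i$. Let $P\leq S_r$ be the group induced on the summands, and let $K$ be the kernel of this action.

If $U_i$ is moved by $H$, then $|U_i|\geq 3$. Otherwise, the irreducible submodule containing $U_i$ would be a permutation module over $\F_2$ of dimension at least $2$, and so would contain a nonzero fixed vector.

\begin{lemma}
\label{l: top}
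We have $|P|\leq a^{4600}$.
\end{lemma}

\begin{proof}
For a tuple $h=(h_1,\ldots,h_{11})\in H^{11}$, let $C(h)$ be the group of vectors fixed by all the $h_i$. Let $X\leq P$ be generated by the images of the $h_i$, and let $S(h)$ be the set of summands moved by $X$. We claim that
\begin{equation}
\label{eq: claim}
\sum_{v\in C(h)}|v^K|^{-11}\leq 0.58^{|S(h)|}\,Z_1(K,V).
\end{equation}

For an orbit $O$ of $X$, let $V_O$ be the sum of the members of $O$, and put $\Gamma_O=C(h)\cap V_O$. Then $C(h)$ is the direct sum of the $\Gamma_O$. We apply Lemma \ref{l: summands} to the $K$-submodules $V_O$, with $s=10$. For an orbit of length $1$ we may take $\theta_O=1$. So \eqref{eq: claim} will follow once we show that, if $|O|=\ell\geq 2$ and $Y\leq K$, then
\begin{equation}
\label{eq: one orbit}
\sum_{u\in\Gamma_O}|u^Y|^{-10}\leq 0.58^{\ell}\,Z_1(Y,V_O).
\end{equation}

Since $X$ is transitive on $O$, the projection of $\Gamma_O$ to any member of $O$ is injective. Choose two members $U$ and $U'$. Let $\Gamma$ be the projection of $\Gamma_O$ to $U\oplus U'$, and let $f$ be the number of vectors of $\Gamma$ fixed by $Y$. Then $Y$ fixes at least $f$ vectors in each of $U$ and $U'$. Hence $Y$ has at least $\max\{2,f\}$ orbits on each of them, and at least $3$ if $f=2$, because $|U|=|U'|\geq 3$. In all cases \eqref{eq: orbits} gives $Z_1(Y,U\oplus U')\geq 3f$. Projecting a vector does not increase the length of its $Y$-orbit, so
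\[
\sum_{u\in\Gamma_O}|u^Y|^{-10}\leq\sum_{u\in\Gamma}|u^Y|^{-10}\leq f+2^{-9}Z_1(Y,U\oplus U')\leq\Big(\frac13+2^{-9}\Big)Z_1(Y,U\oplus U').
\]
Now $1/3+2^{-9}<0.58^2$, and $Z_1(Y,U\oplus U')\leq 2^{2-\ell}Z_1(Y,V_O)$ by \eqref{eq: orbits}. This proves \eqref{eq: one orbit}, and the claim.

Let $h\in H^{11}$ be uniformly random. A given vector $v$ lies in $C(h)$ with probability $|v^H|^{-11}$. The set $S(h)$ is closed, and it equals a given set $S$ with probability at most $|P:P[S]|^{-11}$. Taking expectations in \eqref{eq: claim}, we get
\begin{equation}
\label{eq: Z22}
Z_{22}(H,V)\leq\sum_{v\in V}|v^H|^{-11}|v^K|^{-11}\leq Z_1(K,V)\sum_{S\ \mathrm{closed}}0.58^{|S|}\,|P:P[S]|^{-11}.
\end{equation}

Put $\eps=1/200$. By a theorem of Dixon \cite{Dix}, a solvable permutation group of degree $n\geq 1$ has order at most $24^{(n-1)/3}<3^n$. Applying this and Theorem \ref{t: gm} to $P[S]$, we have for every $S$
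\[
k(P)\,|P|^{\eps}\leq|P:P[S]|^2\,\big(5^{1/3}\cdot 3^{\eps}\big)^{|S|}.
\]
Since $0.58\cdot 5^{1/3}\cdot 3^{\eps}<0.998$ and $0.998+2^{-9}<1$, it follows from \eqref{eq: Z22} and Lemma \ref{l: kraft} that
\[
k(P)\,|P|^{\eps}\,Z_{22}(H,V)\leq Z_1(K,V)\sum_{S\ \mathrm{closed}}0.998^{|S|}\,|P:P[S]|^{-9}\leq Z_1(K,V).
\]
Finally, by Lemma \ref{l: jensen} and $k(H)\leq k(K)k(P)$,
\[
Z_1(K,V)\leq a^{23}\,k(P)\,Z_{22}(H,V)\leq a^{23}\,|P|^{-\eps}\,Z_1(K,V).
\]
Therefore $|P|^{\eps}\leq a^{23}$.
\end{proof}

\subsection{The base group}
Let $K_i$ be the kernel of the action of $K$ on $U_1\oplus\cdots\oplus U_{i-1}$, and let $L_i\leq A_i$ be the group induced by $K_i$ on $U_i$. Then $K=K_1\geq\cdots\geq K_{r+1}=1$ is a normal series, with $K_i/K_{i+1}\cong L_i$. Put
\[
e=\#\{i: L_i\neq 1\}, \qquad b=a(K,V).
\]
By Lemmas \ref{l: subgroup} and \ref{l: top}, $b\leq |P|\,a\leq a^{4601}$.

We first bound $e$. This will allow us to lose a constant factor at each nontrivial $L_i$.

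\begin{lemma}
\label{l: nontrivial factors}
We have $(4/3)^e\leq b^4$.
\end{lemma}

\begin{proof}
Assume that $L_i\neq 1$, and let $K_i\leq Y\leq K$. By Clifford's theorem, $U_i$ is a completely reducible $K_i$-module. Hence $U_i=C_{U_i}(L_i)\oplus[U_i,L_i]$, where both summands are $K$-invariant and the second is nonzero. If $f=|C_{U_i}(Y)|$, then $Y$ has at least $f$ orbits on the first summand, so $Z_1(Y,U_i)\geq 2f$ by \eqref{eq: orbits}. It follows that
\[
Z_2(Y,U_i)\leq f+\tfrac12\big(Z_1(Y,U_i)-f\big)\leq\tfrac34\,Z_1(Y,U_i).
\]
If $L_i=1$ we just use $Z_2(Y,U_i)\leq Z_1(Y,U_i)$. Lemma \ref{l: summands}, with $\Gamma_i=U_i$, now gives $Z_3(K,V)\leq(3/4)^eZ_1(K,V)$. On the other hand, $Z_1(K,V)\leq b^4Z_3(K,V)$ by Lemma \ref{l: jensen}.
\end{proof}

For a group $X$, put $\rho(X)=(k(X)|X|)^{1/2}$. Then $\rho(X)^2$ is the number of commuting pairs of elements of $X$. So $\rho(X)\leq|X|$, and $\rho$ does not increase on passing to a subgroup.

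\begin{lemma}
\label{l: primitive}
There is an absolute constant $C\geq 1$ with the following property. If $A\leq\GL(U)$ is a solvable irreducible primitive linear group over a finite prime field, and $L\leq A$, then
\[
\rho(L)\,Z_5(L,U)\leq C\,|U|.
\]
\end{lemma}

\begin{proof}
Put $n=|U|$. By adjusting $C$, we may assume that $n$ is large.

We recall the structure of $A$ (see \cite[\S\S 19--20]{Sup} and \cite[\S\S 1--2]{MW}). Let $Z$ be a maximal abelian normal subgroup of $A$. Then $Z$ generates a subfield $\F_q$ of $\mathrm{End}(U)$. If $d$ is the dimension of $U$ over $\F_q$, then $A\leq\GammaL_d(q)$, and $D=A\cap\GL_d(q)$ is the centralizer of $Z$ in $A$. The group $E=F(D)$ has centre $Z$, the quotient $E/Z$ is abelian of order at most $d^2$, and $D/E$ acts faithfully on $E/Z$.

We draw two consequences. First, $|A:D|$ and $d$ are at most $\log_2n$, and $|\Aut(E/Z)|\leq(d^2)^{\log_2d^2}$. Therefore
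\begin{equation}
\label{eq: small index}
|A:Z|=n^{o(1)} \qquad\text{as } n\rightarrow\infty, \text{ uniformly in } A.
\end{equation}
Second, $|C_U(g)|\leq n^{3/4}$ for every $1\neq g\in A$. To see this, note that nontrivial elements of $Z$ fix only $0$, and that $|C_U(g)|^2\leq n\,|C_U([g,x])|$ for all $x\in A$. If $g\in A\setminus D$ or $g\in E\setminus Z$, we can choose $x$ with $1\neq[g,x]\in Z$, and so $|C_U(g)|\leq n^{1/2}$. If $g\in D\setminus E$, we can choose $x$ with $[g,x]\in E\setminus Z$, and so $|C_U(g)|\leq n^{3/4}$.

\textbf{Suppose that $|L|\leq n^{1/4}$.} By the orbit-counting lemma,
\[
\rho(L)Z_5(L,U)\leq|L|\,Z_1(L,U)=\sum_{g\in L}|C_U(g)|\leq n+|L|\,n^{3/4}\leq 2n.
\]

\textbf{Suppose that $|L|>n^{1/4}$.} By \eqref{eq: small index}, $|L\cap Z|\geq n^{1/5}$. So every nonzero vector has an $L$-orbit of length at least $n^{1/5}$, and $Z_5(L,U)\leq 2$. It remains to show that $\rho(A)\leq 2n$. If $d\geq 2$, then $|Z|\leq n^{1/2}$, and $|A|\leq n$ by \eqref{eq: small index}. If $d=1$, then $A\leq\GammaL_1(n)$. This group has order at most $n\log_2n$, and each of its elements outside $\F_n^\times$ has a centralizer of order at most $n^{1/2}\log_2n$. Hence
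\[
\rho(A)^2\leq n^2+2n^{3/2}(\log_2n)^2\leq 4n^2. \qedhere
\]
\end{proof}

We will use the following theorem of Guralnick--Robinson \cite{GR}, for solvable groups only.

\begin{theorem}
\label{t: gr}
For every finite group $X$ we have $|X:F(X)|\leq(|X|/k(X))^2$.
\end{theorem}

We can now treat $H$. Below, $O(1)$ stands for an absolute constant.

\begin{lemma}
\label{l: linear}
The group $H$ has an abelian subgroup of index at most $a^{O(1)}$.
\end{lemma}

\begin{proof}
\textbf{We first show that $|H:F(H)|\leq a^{O(1)}$.} Let $v=(v_1,\ldots,v_r)\in V$. The orbit $v^{K_i}$ is a union of $K_{i+1}$-orbits of equal length, and on each of them the $i$-th component is constant. Hence $|v^{K_i}|\geq|v_i^{L_i}|\,|v^{K_{i+1}}|$, and so
\[
Z_5(K,V)\leq\prod_{i=1}^rZ_5(L_i,U_i).
\]
Also $\rho(K)\leq\prod_i\rho(L_i)$ by Lemma \ref{l: gallagher}. If $L_i=1$, then $\rho(L_i)Z_5(L_i,U_i)=|U_i|$. Applying Lemma \ref{l: primitive} to the other factors, and then Lemma \ref{l: jensen}, we obtain
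\[
\rho(K)\,Z_5(K,V)\leq C^e\,|V|\leq C^e\,b^6\,k(K)\,Z_5(K,V).
\]
Thus $|K|/k(K)\leq C^{2e}b^{12}$, which is at most $b^{O(1)}$ by Lemma \ref{l: nontrivial factors}. By Theorem \ref{t: gr} and Lemma \ref{l: top},
\[
|H:F(H)|\leq|P|\,|K:F(K)|\leq a^{O(1)}.
\]

\textbf{Next we prove the lemma when $H$ is nilpotent.} In this case each $A_i$ is a nilpotent group all of whose abelian normal subgroups are cyclic. So its Sylow subgroups of odd order are cyclic, and its Sylow $2$-subgroup is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Gor}. In particular, $A_i$ has a cyclic subgroup $C_i$ of index at most $2$.

Let $K_0$ consist of the elements of $K$ which act on each $U_i$ as an element of $C_i$. Then $K_0$ is abelian, and $K/K_0$ is an elementary abelian $2$-group. Each $L_i$ is generated by two elements, so $K$ is generated by $2e$ elements. By Lemmas \ref{l: top} and \ref{l: nontrivial factors},
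\[
|H:K_0|\leq|P|\cdot 4^e\leq a^{O(1)}.
\]

\textbf{Finally, let $H$ be arbitrary.} By Clifford's theorem, $V$ is a faithful completely reducible module for $F(H)$. By Lemma \ref{l: subgroup} and the first part of the proof, $a(F(H),V)\leq a^{O(1)}$. The nilpotent case, applied to $F(H)$ with its own decomposition of $V$, gives an abelian subgroup of index at most $a^{O(1)}$ in $F(H)$, and hence in $H$.
\end{proof}

\subsection{Proof of Theorem \ref{t: main}}
Put $a=\acd(G)$ and $R=\Sol(G)$, and note that $F(R)=F(G)$. By Theorem \ref{t: radical}, $|G:R|\leq a^{45}$. Hence $\acd(R)\leq a^{46}$ by Lemma \ref{l: subgroup}, and $\acd(R/\Phi(R))\leq a^{92}$ by Theorem \ref{t: quotient}.

By Gasch\"utz's theorem \cite[Theorem 1.12]{MW}, $R/\Phi(R)=W\rtimes H$, where $W=F(R)/\Phi(R)$ is a faithful completely reducible module for $H\cong R/F(G)$. The dual module $V=\Irr(W)$ is also faithful and completely reducible, and
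\[
a(H,V)=\acd(W\rtimes H)\leq a^{92}.
\]
By Lemma \ref{l: linear}, $R/F(G)$ has an abelian subgroup of index at most $a^{O(1)}$. Since $|G:R|\leq a^{45}$, the same is true of $G/F(G)$.

By the Chermak--Delgado theorem \cite[Theorem 1.41]{Isa}, a group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^2$. Let $N/F(G)$ be such a subgroup of $G/F(G)$. Then $N$ is characteristic in $G$, $N'\leq F(G)$, and $|G:N|\leq a^{O(1)}$. \qed

\section{Further comments}
\label{sec: comments}

\subsection{The exponent in Theorem \ref{t: radical}}
Example (B) shows that the exponent cannot be lowered below $\log 120/\log(26/7)=3.648\ldots$. Our argument comes close to this value when the simple groups involved have few conjugacy classes.

\begin{lemma}
\label{l: large factors}
Assume that $(2k(A))^8\leq|S|$ whenever $S$ is a simple factor of $\Soc(G/\Sol(G))$ and $S\leq A\leq\Aut(S)$. Then $|G:\Sol(G)|\leq\acd(G)^4$.
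\end{lemma}

\begin{proof}
Let $H=G/\Sol(G)$. By \eqref{eq: base top} and Theorem \ref{t: gm}, $k(H)\leq\prod_i2k(A_i)\leq|H|^{1/8}$. Theorem \ref{t: quotient} then gives $|H|^{3/4}\leq\acd(G)^3$.
\end{proof}

The condition on $S$ holds for alternating groups of large degree. It also holds for groups of Lie type of large untwisted rank $\ell$ over $\F_q$, since then $k(A)\leq 100q^{\ell}$ by \cite{FG}. We have not been able to remove it (compare the questions in \cite{Mor}).

\begin{question}
Is $|G:\Sol(G)|\leq\acd(G)^4$ for every finite group $G$? Is the best exponent the one given by $S_5$?
\end{question}

\subsection{Fitting height and derived length}
Let $G$ be solvable of Fitting height $h\geq 3$, with Fitting series $1=F_0<F_1<\cdots<F_h=G$. The theorem of P\'alfy and Wolf \cite[Theorem 3.5]{MW}, together with Gasch\"utz's theorem, gives $|G:F_i|\leq|F_i:F_{i-1}|^{9/4}$. Equivalently, $|G:F_i|\leq|G:F_{i-1}|^{9/13}$. Since $|G:F_{h-1}|\geq 2$ and $|G:F_2|\leq\acd(G)^c$, we deduce that
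\[
h\leq 3+\frac{\log\big(c\log_2\acd(G)\big)}{\log(13/9)}.
\]

Theorem \ref{t: main} gives no information on the structure of $F(G)$, and our method does not decide the following.

\begin{question}
Is the derived length of a nilpotent group $G$ bounded in terms of $\acd(G)$?
\end{question}

By Theorem \ref{t: main} and Lemma \ref{l: subgroup}, a positive answer for all nilpotent groups would reduce the corresponding problem for solvable groups to the case in which $G'$ is nilpotent.

\end{document}
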